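\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\monster}{\mathcal U}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{A short proof of the definable $(p,q)$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that if an NIP formula $\phi(x;b)$ does not divide over a model $M$, then some formula $\phi(a;y)$ lies in every global coheir of $\tp(b/M)$. The theory is arbitrary and there is no hypothesis on the number of coheirs. The proof uses only the definition of NIP and products of finitely satisfiable types. We also deduce a definable $(\omega,q)$-theorem.
\end{abstract}

\maketitle

\section*{Introduction}

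The $(p,q)$-theorem of Alon--Kleitman \cite{AK} and Matou\v sek \cite{Mat} splits a family of sets of finite VC-dimension with enough intersections into finitely many consistent subfamilies. Its definable version, which goes back to a question of Chernikov and Simon \cite{CS}, asks for definable subfamilies. In terms of dividing, it says that if $\phi(x;y)$ is NIP and $\phi(x;b)$ does not divide over a model $M$, then $\{\phi(x;b'):b'\in\psi(M)\}$ is consistent for some $\psi(y)\in\tp(b/M)$. Equivalently, some formula $\phi(a;y)$ belongs to all global coheirs of $\tp(b/M)$.

Simon \cite[Theorem 2.17]{Sim} proved this when the theory is NIP, the language and $M$ are countable, and $\tp(b/M)$ has countably many coheirs. His proof treats the coheirs one after another, relying on the results of Chernikov and Kaplan \cite{CK} on forking and strict Morley sequences. Boxall and Kestner \cite{BK} settled the distal case, and Kaplan \cite{Kap} that of all NIP theories. Both use \cite{CK} together with the $(p,q)$-theorem. The version for one NIP formula in an arbitrary theory, conjectured in \cite[Conjecture 2.15]{Sim}, is Theorem 1.2 of a recent preprint of Boxall, Kestner and Rakotonarivo \cite{BKR}. They follow Kaplan's argument, keeping the $(p,q)$-theorem and replacing \cite{CK} by an existence statement for strict coheirs, to which we return in Example \ref{ex}.

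We prove this last version, and with it Simon's theorem, from first principles (Theorem \ref{th_main}). The proof does not use the $(p,q)$-theorem, the equality of forking and dividing, strict Morley sequences, or the openness of non-dividing.

There are two lemmas, both adapted from known arguments. The first is the only place where NIP is used. It comes from the proof of \cite[Theorem 2.10]{Sim} and has close relatives in \cite{Kap} and \cite{BKR}. The second selects a good coheir. It is a form of the broom lemma of \cite{CK}, of which Adler gave a simplified proof (see \cite[Chapter 5]{book}). Similar coheirs were built in arbitrary theories by Mutchnik \cite{Mut}, Kruckman and Ramsey \cite{KR} and Hanson \cite{Han}.

The idea of covering a definable family by finitely many points, and then showing that one of them suffices, is due to Boxall and Kestner. The saving comes from the choice of family. In \cite{Kap} and \cite{BKR} its members are intersections of several instances of $\phi$, and the $(p,q)$-theorem supplies the points. We cover only single instances, which the two lemmas already allow, and we reach the intersections by the pigeonhole principle. As a result, the only sequences along which we ever need consistency are products of coheirs.

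Section \ref{sec_setting} fixes notation and Section \ref{sec_lemmas} contains the two lemmas. In Section \ref{sec_pq} we prove the theorem and apply it to a question of And\'ujar Guerrero \cite{AG}. Section \ref{sec_end} discusses the limits of the method.

\section{Setting and basic facts}\label{sec_setting}

We work in a monster model $\monster$ of an arbitrary complete $L$-theory. Fix a small model $M$ and a type $q\in S_y(M)$. Letters may stand for finite tuples. Formulas may have parameters in $M$, and all other parameters are displayed. We put $\phi^1=\phi$ and $\phi^0=\neg\phi$.

The formula $\phi(x;y)$ is \emph{NIP} if there is $d$ such that, for all $b_1,\ldots,b_d$, the conjunction $\bigwedge_i\phi(x;b_i)^{\eta_i}$ is inconsistent for some $\eta\in\{0,1\}^d$. In that case $\theta(x)\wedge\phi(x;y)$ is NIP for any $\theta(x)$: use $d+1$ and the pattern $(\eta,1)$. The formula $\phi(x;b)$ \emph{divides} over $M$ if $\{\phi(x;b_i):i<\omega\}$ is inconsistent for some $M$-indiscernible sequence with $b_0=b$.

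\subsection{Coheirs}

By a \emph{coheir} we mean a global extension of $q$ which is finitely satisfiable in $M$. Any set of formulas which is finitely satisfiable in $M$ extends to a global type with the same property. Applied to $q$ together with the negations of the formulas in a set $\Phi$, this gives the following.

\begin{fact}\label{fact_cover}
Let $\Phi(y)$ be a set of $L(\monster)$-formulas. If every coheir contains a member of $\Phi$, then there are $\psi\in q$ and finitely many members of $\Phi$ such that every element of $\psi(M)$ satisfies one of them.
\end{fact}

\subsection{Products}

Coheirs are $M$-invariant, so coheirs $r_1,\ldots,r_n$ have a product $r_1(y_1)\otimes\cdots\otimes r_n(y_n)$. Its restriction to a small set $B\supseteq M$ is realised by the tuples $(b_1,\ldots,b_n)$ such that $b_i\models r_i|_{Bb_{>i}}$ for all $i$. We need only the standard properties of this operation \cite[Chapter 2]{book}. It is associative, the product is finitely satisfiable in $M$, and its restriction to some of the variables is the product of the corresponding factors. In particular $\tp(b_{<i}/Mb_{\geq i})$ is finitely satisfiable in $M$.

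We write $r^n$ for the product of $n$ copies of $r$. A realisation of $r^n|_M$ is the beginning of a Morley sequence of $r$ over $M$, listed backwards. Morley sequences over $M$ are $M$-indiscernible.

Say that $\chi(z;y)$ is \emph{consistent along} $(r_1,\ldots,r_n)$ if
\[
r_1(y_1)\otimes\cdots\otimes r_n(y_n)\vdash\exists z\bigwedge_{i\leq n}\chi(z;y_i).
\]
It is \emph{consistent along $r$} if it is consistent along every constant tuple $(r,\ldots,r)$.

\section{Two lemmas on coheirs}\label{sec_lemmas}

\subsection{One coheir at a time}

\begin{lemma}\label{lem_one}
Let $\phi(x;y)$ be NIP and consistent along the coheir $r$. Then there are $\theta(x)\in L(M)$ and $s<\omega$ such that, whenever $(c_1,\ldots,c_s)\models r^s|_M$:

$\bullet_1$ $\theta(x)\wedge\bigwedge_{i\leq s}\phi(x;c_i)$ is consistent;

$\bullet_2$ $r\vdash\forall x\,\big(\theta(x)\wedge\bigwedge_{i\leq s}\phi(x;c_i)\to\phi(x;y)\big)$.

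\noindent In particular, $r\vdash\theta(a)\wedge\phi(a;y)$ for some $a\in\monster$.
\end{lemma}

\begin{proof}
By NIP, there are $(b_1,\ldots,b_d)\models r^d|_M$ and $\eta$ such that $\bigwedge_i\phi(x;b_i)^{\eta_i}$ is inconsistent. For $0\leq j\leq d$, put
\[
\pi_j(x)=\bigwedge_{i\leq j}\phi(x;b_i)^{\eta_i}\wedge\bigwedge_{i>j}\phi(x;b_i).
\]
Since $\pi_0$ is consistent and $\pi_d$ is not, there is $j$ with $\pi_{j-1}$ consistent and $\pi_j$ inconsistent. These two formulas differ only in the $j$-th conjunct. So $\eta_j=0$, and
\[
\bigwedge_{i<j}\phi(x;b_i)^{\eta_i}\wedge\bigwedge_{i>j}\phi(x;b_i)\quad\text{is consistent and implies }\phi(x;b_j).
\]
This is a first-order property of $b_{<j}$ over $Mb_{\geq j}$, so some tuple $m_{<j}$ from $M$ also has it. Set $\theta(x)=\bigwedge_{i<j}\phi(x;m_i)^{\eta_i}$ and $s=d-j$. As $b_j\models r|_{Mb_{>j}}$, both bullets hold for the tuple $b_{>j}$. By invariance they hold for every realisation of $r^s|_M$. For the last assertion, let $a$ realise the formula in $\bullet_1$.
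\end{proof}

\subsection{Choosing a coheir}

The next lemma makes no use of NIP.

\begin{lemma}\label{lem_choice}
There is a coheir $q_*$ with the following property: if $\chi(z;y)\in L(M)$ and $q_*\vdash\chi(c;y)$ for some $c\in\monster$, then $\chi$ is consistent along every finite tuple of coheirs.
\end{lemma}

\begin{proof}
Call $\chi(z;y)\in L(M)$ \emph{thin} if it fails to be consistent along some finite tuple of coheirs.

\smallskip\noindent
\underline{Claim}: If $\rho(z;y)$ is a finite disjunction of thin formulas, then $\{\rho(z;e):e\in C\}$ is inconsistent for some finite $C\subseteq q(\monster)$.

\emph{Proof}: The empty disjunction is inconsistent. Assume that the claim holds for $\rho$, with witness $C$, and let $\chi$ be thin. Take coheirs $r_i$ and a realisation $(b_1,\ldots,b_n)$ of $(r_1\otimes\cdots\otimes r_n)|_M$ such that $\bigwedge_i\chi(z;b_i)$ is inconsistent. If the claim fails for $\rho\vee\chi$, then some global type $p(z)$ contains $\rho(z;e)\vee\chi(z;e)$ for all $e\in q(\monster)$.

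We choose $b'_1,\ldots,b'_n$ in turn, with $b'_{\leq i}\equiv_M b_{\leq i}$ and $p\vdash\neg\rho(z;b'_i)$. Given $b'_{<i}$, let $u$ realise $r_1\otimes\cdots\otimes r_{i-1}$ over $MC$. Each $e\in C$ realises $q=r_i|_M$, so $(u,e)\equiv_M b_{\leq i}$. In particular, some automorphism $\sigma$ over $M$ sends $u$ to $b'_{<i}$. The set $\{\rho(z;e):e\in\sigma(C)\}$ is inconsistent, so $p\vdash\neg\rho(z;e)$ for some $e\in\sigma(C)$. Take this $e$ as $b'_i$.

Now $p\vdash\bigwedge_i\chi(z;b'_i)$, which is impossible because $b'_{\leq n}\equiv_M b_{\leq n}$.\hfill$\dashv$

\smallskip
Suppose that the lemma fails. By Fact \ref{fact_cover}, there are $\psi\in q$, finitely many thin formulas $\chi_i$ and parameters $c_i$ such that the formulas $\chi_i(c_i;y)$ cover $\psi(M)$. After adding dummy variables, the $c_i$ are all the same tuple $c$. Apply the claim to $\rho=\bigvee_i\chi_i$. As $M\prec\monster$, we get a finite $C\subseteq\psi(M)$ with $\{\rho(z;e):e\in C\}$ inconsistent. But $c$ realises this set.
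\end{proof}

\section{Definable $(p,q)$-theorems}\label{sec_pq}

\subsection{The main theorem}

Below, \cite[Theorem 2.17]{Sim} is a special case of (i)$\Rightarrow$(iii), and \cite[Conjecture 2.15]{Sim} is (i)$\Rightarrow$(iv).

\begin{thm}\label{th_main}
Let $M$ be a model of any theory, $\phi(x;y)\in L(M)$ an NIP formula, $b\in\monster$ and $q=\tp(b/M)$. The following are equivalent:

(i) $\phi(x;b)$ does not divide over $M$;

(ii) $\phi$ is consistent along each global coheir of $q$;

(iii) there is $a\in\monster$ such that $\phi(a;y)$ belongs to every global coheir of $q$;

(iv) there is $\psi\in q$ such that $\{\phi(x;b'):b'\in\psi(M)\}$ is consistent.
\end{thm}

\begin{proof}
Morley sequences are indiscernible, so (i) implies (ii). By Fact \ref{fact_cover}, (iii) implies (iv). If (iv) holds, then $\{\phi(x;b'):b'\in\psi(\monster)\}$ is consistent since $M\prec\monster$, and (i) follows.

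Assume (ii). Take $q_*$ from Lemma \ref{lem_choice}, and let $\theta$ and $s$ be given by Lemma \ref{lem_one} for $\phi$ and $q_*$. Put $\phi'(x;y)=\theta(x)\wedge\phi(x;y)$.

The type $q_*$ contains a formula $\phi'(a;y)$. By the choice of $q_*$, the NIP formula $\phi'$ is consistent along every coheir. So by Lemma \ref{lem_one}, applied now to $\phi'$, every coheir contains a formula of the form $\phi'(a;y)$. Fact \ref{fact_cover} gives $\psi\in q$ and $a_1,\ldots,a_n\in\theta(\monster)$ such that
\[
\psi(M)\subseteq\phi(a_1;M)\cup\cdots\cup\phi(a_n;M).\tag{$*$}
\]

We show that one of the $a_l$ satisfies (iii). Otherwise, for each $l\leq n$ there is a coheir $r_l\vdash\neg\phi(a_l;y)$. Let $\bar z=(z_1,\ldots,z_{ns})$ and let $\chi(\bar z;y)$ be the $L(M)$-formula
\[
\bigwedge_{i\leq ns}\psi(z_i)\ \wedge\bigwedge_{\substack{I\subseteq\{1,\ldots,ns\}\\|I|=s}}\forall x\,\Big(\theta(x)\wedge\bigwedge_{i\in I}\phi(x;z_i)\to\phi(x;y)\Big).
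\]
If $\bar c\models q_*^{ns}|_M$, then each subtuple of $\bar c$ of length $s$ realises $q_*^s|_M$. Hence $q_*\vdash\chi(\bar c;y)$ by $\bullet_2$. By the choice of $q_*$ again, $\chi$ is consistent along $(r_1,\ldots,r_n)$, so
\[
r_1(y_1)\otimes\cdots\otimes r_n(y_n)\vdash\exists\bar z\bigwedge_{l\leq n}\chi(\bar z;y_l)\ \wedge\ \bigwedge_{l\leq n}\neg\phi(a_l;y_l).
\]
Let $m_1,\ldots,m_n\in M$ satisfy this formula. As $M\prec\monster$, there is $\bar e$ in $M$ such that $\chi(\bar e;m_l)$ holds for all $l$.

The $ns$ entries of $\bar e$ lie in $\psi(M)$. By $(*)$ and the pigeonhole principle, some $a_l$ satisfies $\phi(x;e_i)$ for at least $s$ indices $i$. Since $\theta(a_l)$ and $\chi(\bar e;m_l)$ hold, so does $\phi(a_l;m_l)$. This contradicts the choice of $m_l$.
\end{proof}

\subsection{A definable $(\omega,q)$-theorem}

Condition (ii) can be checked from an intersection property much weaker than the $(p,q)$-property. Let $\pi^*_\phi(n)$ be the largest number of complete $\phi$-types over a set of $n$ parameters. And\'ujar Guerrero \cite{AG} proved the next statement for $k=2$ and asked whether it holds for all $k$. By the Sauer--Shelah lemma, its first hypothesis holds whenever $k$ exceeds the dual VC-dimension of $\phi$.

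\begin{cor}\label{cor_omega}
Let $\phi(x;y),\psi(y)\in L(M)$ and $k\geq2$, with $\pi^*_\phi(n)=o(n^k)$. Assume that the sets $\phi(M;b)$, $b\in\psi(M)$, are non-empty, and that among any infinitely many of them, some $k$ have a common point. Then $\psi(M)$ is a finite union of $M$-definable sets $Y$ for which $\{\phi(x;b):b\in Y\}$ is consistent.
\end{cor}

\begin{proof}
The formula $\phi$ is NIP, as $\pi^*_\phi(n)<2^n$ for large $n$. By Theorem \ref{th_main} and compactness of $S_y(M)$, it is enough to show that $\phi$ is consistent along every coheir $r$ of every type $q\ni\psi$. Suppose not, and let $(c_i:i<\omega)$ be a Morley sequence of such an $r$ over $M$. For some $K>k$, any $K$ of the formulas $\phi(x;c_i)$ are inconsistent.

Then any $k$ of them are already inconsistent, by a standard count. Otherwise, by indiscernibility, any $k$ of them are consistent. A $\phi$-type over $c_{<n}$ contains fewer than $K$ of them, so $\pi^*_\phi(n)\geq\binom nk/\binom Kk$, contrary to the hypothesis.

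Now choose $m_0,m_1,\ldots\in\psi(M)$ so that, for every set $J$ of at most $k$ indices,
\[
\bigwedge_{j\in J}\phi(x;m_j)\wedge\bigwedge_{i<k-|J|}\phi(x;c_i)\quad\text{is inconsistent.}
\]
We have just proved this for $J=\emptyset$. Suppose that $m_{<n}$ have been chosen. For $J\subseteq\{0,\ldots,n-1\}$ with $|J|<k$, the condition imposed on $m_n$ by $J\cup\{n\}$ is a formula over $Mc_{<t}$, where $t=k-|J|-1$. It is satisfied by $c_t$, so it belongs to $r$. These finitely many conditions therefore have a common solution $m_n\in\psi(M)$.

Any $k$ terms of the sequence $(\phi(M;m_j):j<\omega)$ have empty intersection. The terms are non-empty, so each occurs fewer than $k$ times and infinitely many are distinct. This contradicts the hypothesis.
\end{proof}

\section{Remarks and an open problem}\label{sec_end}

In Lemma \ref{lem_choice}, one cannot ask that $\chi$ be consistent along arbitrary finite tuples of realisations of $q$.

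\begin{ex}\label{ex}
Let $M$ have two sorts. The first is an infinite set $P$ with a fixed-point-free involution $f$. The second consists of the finite subsets of $P$ which meet each $f$-orbit at most once. The language has $f$ and membership.

Every permutation of $P$ commuting with $f$ induces an automorphism of $M$, so every definable subset of $P$ is finite or cofinite. Hence there is a unique non-realised type $q(y)$ over $M$ in the first sort, and if $b$ realises it, so does $f(b)$. By compactness, some $c\in\monster$ of the second sort meets every $f$-orbit of $M$. Each coheir of $q$ then contains $\chi(c;y)$, where $\chi(z;y)$ is either $y\in z$ or $f(y)\in z$. In both cases $\chi(z;b)\wedge\chi(z;f(b))$ is inconsistent.
\end{ex}

Proposition 3.2 of \cite{BKR}, as stated in the October 2026 preprint, asserts in any theory the existence of a coheir in which every finite configuration of realisations of $q$ can be realised. The configuration $(b,f(b))$ above shows that this is too strong. Their Theorem 1.2 is nonetheless true, by Theorem \ref{th_main}.

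\smallskip
If the family in Corollary \ref{cor_omega} has the $(p,k)$-property and dual VC-dimension less than $k$, we recover from the corollary that it splits into finitely many consistent pieces. Matou\v sek's theorem gives more, namely a bound on the number of (not necessarily definable) pieces in terms of $p$ and $k$. Our proof gives no such bound. The following is a form of a problem raised in \cite[Section 2]{Sim}.

\begin{qu}
Can the uniform bound in the $(p,q)$-theorem be obtained by an argument with coheirs?
\end{qu}

\end{document}
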